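\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\subparagraph}[1]{\par\smallskip\noindent\textbf{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}

\title{Split-and-remember: Optimal width-based algorithms\\ for maximum agreement forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximum agreement forest (MAF) measures how much two binary phylogenetic trees disagree. In terms of its number of components $k$, it is known to be computable in time $O^*(2.846^k)$ for unrooted trees and $O^*((\varphi+\varepsilon)^k)$ for rooted trees, where $\varphi<1.619$ is the golden ratio. We show that the exponent need only depend on how much disagreement is concentrated in one place. We solve both variants in time $O^*(\varphi^{\min\{k,2p\}})$, where $p\le k+1$ is a parsimony score computable in polynomial time. Given a tree decomposition of width $w$ of the display graph, we also solve them in time $O^*(w^{w/2}2^{O(w)})$. Both $p$ and $w$ can be constant while $k$ is linear in the number of taxa. Under the primal pathwidth SETH, neither the base $\varphi$ in the first bound nor the constant $1/2$ in the second can be lowered.
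\end{abstract}

\section{Introduction}

Two analyses of the same species often return different phylogenetic trees. An agreement forest explains the difference by cutting both trees into the same pieces, and a \emph{maximum agreement forest} (MAF) does so with the smallest number $k$ of pieces. For unrooted binary trees (uMAF), $k-1$ is the tree bisection and reconnection (TBR) distance \cite{AS}. For rooted binary trees (rMAF) with an extra taxon at the root, it is the rooted subtree prune and regraft (rSPR) distance \cite{BS}. Both problems are NP-hard.

Work on exact algorithms has concentrated on the parameter $k$. Branching on cherries gave $O^*(2.42^k)$ \cite{WBZ} and $O^*(2.344^k)$ \cite{CFW} for rMAF, and $O^*(3^k)$ for uMAF \cite{CFS}. Mestel, Chaplick, Kelk and Meuwese \cite{MCKM} obtained $O^*(2.3391^k)$ for rMAF and $O^*(2.846^k)$ for uMAF with their split-or-decompose technique. Shi et al.\ \cite{Shi} recently reached $O^*((\varphi+\varepsilon)^k)$ for rMAF, where $\varphi=(1+\sqrt5)/2$ and the polynomial factor depends on $\varepsilon$.

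These bounds pay for every disagreement, even when the disagreements are spread thinly over large trees. One measure of their concentration is the treewidth of the \emph{display graph}, which is formed by identifying equally labelled leaves. Kelk et al.\ \cite{KISW} showed that this treewidth is at most $k+1$. It can be arbitrarily smaller \cite{KSW}, and it is reported to be often small in practice (see \cite{JJKSW}). The logical formulations in \cite{KISW} make both problems fixed parameter tractable in the treewidth. Explicit dynamic programs on display graphs exist for tree compatibility \cite{BPSS}, but we know of no explicit treewidth bound for MAF.

\subparagraph{Our contribution.} We replace $k$ by two width parameters and determine the running time for each of them. All results hold for both uMAF and rMAF.

An internal vertex of the first tree divides the taxa into at most three classes. The \emph{parsimony width} $p$ is the largest parsimony score that such a division has on the second tree. We compute a MAF in time
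\[ O^*\bigl(\varphi^{\min\{k,\,2p\}}\bigr) \]
(Theorem~\ref{thm:p}). In terms of $k$ alone, this improves both main theorems of \cite{MCKM} and removes the $\varepsilon$ from \cite{Shi}. The main gain is the term $2p$. For example, the algorithm is polynomial whenever $p$ is logarithmic, however large $k$ is.

Given a tree decomposition of width $w$ of the display graph, we compute a MAF, and count the agreement forests of each size, in time
\[ O^*\bigl(w^{w/2}\,2^{O(w)}\bigr) \]
(Theorem~\ref{thm:w}).

Under Lampis's primal pathwidth SETH \cite{Lampis} both bounds are tight: neither $O^*((\varphi^2-\varepsilon)^p)$ nor $O^*(w^{(1/2-\varepsilon)w})$ is possible. Moreover, time $O^*(2^{O(w)})$ would imply $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{thm:lower}). We do not use the Exponential Time Hypothesis, for which refutations have been announced \cite{Ant,OAI}. To our knowledge these do not affect the hypotheses used here. We make no claim of optimality in terms of $k$ alone.

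Section~\ref{sec:prelim} contains definitions, and Section~\ref{sec:existing} identifies the ideas we borrow. Section~\ref{sec:sep} bounds the number of ways to split a coloured tree. The two algorithms are in Sections~\ref{sec:p} and~\ref{sec:w}, and the lower bounds are in Section~\ref{sec:lower}. Section~\ref{sec:future} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms have base 2, and $O^*$ hides factors polynomial in the input size.

\subparagraph{Trees and agreement forests.} The input consists of binary phylogenetic trees $T,T'$ on a set $X$ of $n\ge3$ taxa, both rooted or both unrooted. Paths and degrees refer to the underlying undirected trees. For $B\subseteq X$, the \emph{embedding} $T[B]$ is the smallest subtree containing $B$. The \emph{restriction} $T|B$ arises from it by suppressing vertices of degree 2, except for its root in the rooted case. The set $B$ \emph{agrees} if $T|B=T'|B$. It is standard that $B$ agrees if and only if all its quartets (unrooted case) or all its triples (rooted case) agree.

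Let $H$ be a forest of maximum degree at most 3. A partition of some of its leaves is \emph{convex} if each block lies in one component and the embeddings of the blocks are vertex-disjoint. The partition \emph{uses} the edges of these embeddings. We write $|P|$ for the number of blocks of $P$, and $P\preceq Q$ if $P$ refines $Q$. An \emph{agreement forest} is a partition of $X$ into agreeing blocks that is convex in both trees, and $k$ is the minimum size of one.

Any $d\ge1$ leaves of a tree of maximum degree at most 3 have exactly $\mathrm{Fib}_{2d-1}$ convex partitions \cite{Steel,KS}, and this Fibonacci number satisfies
\begin{equation}\label{eq:fib}
\varphi^{2d-3}\le \mathrm{Fib}_{2d-1}\le\varphi^{2d-2}.
\end{equation}
These partitions correspond to the edge sets in which only the given leaves may have degree 1. They can be listed with polynomial delay by choosing edges outwards from one leaf.

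\subparagraph{Width parameters.} Given a colouring of the leaves of a forest, its \emph{parsimony score} is the minimum number of bichromatic edges over all extensions to the other vertices. For an internal vertex $v$ of $T$, colour each taxon by its component in $T-v$. The \emph{parsimony width} $p$ is the maximum, over $v$, of the score of this colouring on $T'$. It is computable in polynomial time. The \emph{display graph} $D$ is the union of $T$ and $T'$ with equally labelled leaves identified.

\begin{observation}
$p\le k+1$.
\end{observation}
\begin{proof}
At most one block of a MAF passes through $v$. Dividing it by colour gives at most $k+2$ monochromatic blocks. They are convex in $T'$ because the divided block agrees, so $k+1$ edges of $T'$ separate them.
\end{proof}

The gap can be large. Let $T$ be a caterpillar, and obtain $T'$ by swapping the middle two taxa in each consecutive group of four. Then $p$ and the treewidth of $D$ are bounded by a constant, but every group needs its own cut.

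\section{Existing strategies}\label{sec:existing}

Mestel et al.\ \cite{MCKM} branch over a \emph{splitting core}, a family of cuts that covers all ways of separating two classes of taxa. Shi et al.\ \cite{Shi} separate the three sides of a balanced vertex of one tree by a two-colour branching procedure, and use marker leaves to represent a block that crosses this vertex. We adopt both the three-way separation and the markers, and Lemma~\ref{lem:K} is a version of their branching step. Our algorithm differs in that it visits every vertex and stores its answers. For this it needs a bound on the number of separations that is independent of $k$ (Lemma~\ref{lem:ell}). Stored answers are grouped by the completions they allow, as in dynamic programming over boolean-width \cite{BTV}.

The treewidth algorithm applies versions of the subtree and chain reductions \cite{AS,BS} to partial solutions. The lower bounds follow Lokshtanov, Marx and Saurabh in encoding groups of Boolean variables by gadget states \cite{LMS1} and by permutations \cite{LMS2}.

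\section{Listing maximal separations}\label{sec:sep}

In this section $H$ is a forest of maximum degree at most 3 with coloured leaves. A \emph{separation} of $H$ is a convex partition of all its leaves into monochromatic blocks. It is \emph{maximal} if it refines no other separation.

\begin{observation}\label{obs:merge}
If $P\preceq Q$ are distinct convex partitions of the same set, then merging some two blocks of $P$ gives a convex partition that refines $Q$.
\end{observation}
\begin{proof}
Among the pairs of blocks of $P$ inside a common block of $Q$, take one whose embeddings are closest. The path between them meets no third block.
\end{proof}

In particular, maximality can be tested in polynomial time.

\begin{lemma}\label{lem:K}
The maximal separations of $H$ with at most $K$ blocks can be listed in time $O^*(\varphi^K)$.
\end{lemma}
\begin{proof}
We branch on convex partitions, starting with the partition into components. Every separation $P$ that refines the current partition will refine one of the branches.

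Take a block $B$ that is not monochromatic. Call one of its colours red and the others blue. In the unrooted tree $H|B$, repeatedly contract a cherry of two red or two blue leaves, as long as at least three leaves remain. Each remaining leaf represents a set of original leaves, which we call a unit. If two units remain, we split $B$ into these two without branching.

Otherwise at least four units remain, and every cherry has one red and one blue unit. Root the tree at a leaf and take a deepest cherry. Its sibling is a leaf or a cherry; let $x$ be their parent. A block of $P$ that meets one of the three or four units below $x$, and is not contained in that unit, passes through $x$. At most one block does so. Hence either all the red units below $x$ or all the blue ones are unions of blocks of $P$. We branch on the two cases and split off the units concerned.

One branch gains at least one block and the other gains two. We abandon partitions with more than $K$ blocks. As $\varphi^{-1}+\varphi^{-2}=1$, the search tree has $O(\varphi^K)$ leaves. A maximal separation with at most $K$ blocks refines a separation reached by the search, and so equals it.
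\end{proof}

\begin{lemma}\label{lem:ell}
If $H$ has parsimony score $\ell$, then it has at most $\varphi^{2\ell}$ maximal separations, and they can be listed in time $O^*(\varphi^{2\ell})$.
\end{lemma}
\begin{proof}
Fix an optimal colouring of all vertices. Deleting its $\ell$ bichromatic edges leaves monochromatic \emph{regions}. For a region $\Omega$, let $\Omega^+$ be $\Omega$ together with its $d_\Omega$ incident bichromatic edges. Call the outer ends of these edges \emph{ports}.

Let $P$ be a maximal separation. Let $E_\Omega$ be the set of edges of $\Omega^+$ used by blocks whose colour differs from that of $\Omega$. Such blocks have no leaf in $\Omega$, so only ports can have degree 1 in $E_\Omega$. Thus $E_\Omega$ is empty if $d_\Omega=0$, and otherwise has at most $\varphi^{2(d_\Omega-1)}$ possible values by \eqref{eq:fib}. The regions with $d_\Omega\ge1$ are the vertices of a forest with $\ell$ edges, so $\sum(d_\Omega-1)\le\ell$ over these regions. There are therefore at most $\varphi^{2\ell}$ possible families $(E_\Omega)$, and we can list them.

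It remains to recover $P$ from its family. Call a vertex of $\Omega$ \emph{native} if no edge of $E_\Omega$ is incident to it. Keep the edges of all the sets $E_\Omega$, and every edge between two native vertices of the same region. Let $P'$ be the resulting partition of the leaves into components.

Give each native vertex the colour of its region, and each other vertex the colour of the block passing through it. Every vertex in the embedding of a block then has the colour of that block. So every kept edge is monochromatic, and $P'$ is a separation. An edge used by $P$ either lies in some $E_\Omega$ or joins two native vertices of one region. Hence $P\preceq P'$, and maximality gives $P=P'$.
\end{proof}

\section{Parsimony width}\label{sec:p}

\textbf{High-level intuition.} We sweep $T$ from the leaves to the root. The taxa below a vertex interact with the other taxa in two ways. At most one block contains taxa from both sides, and the blocks on the two sides compete for room in $T'$. We record the first interaction by an edge of $T'$ and the second by a maximal separation.

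\smallskip
In the unrooted case we root $T$ on an arbitrary edge, while agreement keeps its unrooted meaning. Let $Y_v$ be the set of taxa below $v$, and let $Z_v=X\setminus Y_v$. We look for an agreement forest with at most $\kappa$ blocks, and put $N=\varphi^{\min\{\kappa,2p\}}$.

\subsection{Partial solutions and their tables}

To \emph{cut} $T'$ at an edge, delete the edge and attach a new leaf to each of its ends. To cut $T'$ at a vertex of degree 3, delete the vertex and attach a new leaf to each of its neighbours. The new leaves are \emph{markers}. Consider a convex partition of the leaves of the resulting forest in which no marker is a singleton. We \emph{glue} it by merging the blocks that contain markers and deleting the markers. This gives a convex partition of $X$ in $T'$. Conversely, a convex partition of $X$ can be cut if one of its blocks has taxa on every side of the cut.

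An \emph{anchor} $f$ is either $\bot$ or an edge of $T'$ with a chosen tail and head, unrelated to any rooting. The forest $H(v,f)$ is $T'$ cut at $f$, with no cut if $f=\bot$. It has two colours. The taxa of $Y_v$ and the marker at the tail are \emph{inner}; the taxa of $Z_v$ and the marker at the head are \emph{outer}. Its parsimony score is at most $p+2$.

A \emph{partial solution} at $(v,f)$ is a convex partition $A$ of the inner leaves whose restriction to $Y_v$ is an agreement forest of $T|Y_v$ and $T'|Y_v$. If $f\ne\bot$, we also require that the set $C$ of taxa in the block of the marker is nonempty and satisfies:
\begin{itemize}
\item[(O1)] the path in $T$ from $T[C]$ to $v$ meets the embedding of no other block;
\item[(O2)] $C\cup\{z\}$ agrees for every $z\in Z_v$ on the head side of $f$.
\end{itemize}
All these taxa $z$ attach to $T[C]$ in the same way, and likewise to $T'[C]$. So (O2) holds as soon as it holds for one of them.

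A \emph{context} at $(v,f)$ is a convex partition $R$ of the outer leaves in which the marker, if present, is not a singleton. Let $\|R\|$ be its number of blocks without a marker. A partition of the inner leaves and a partition of the outer leaves \emph{fit} if their union is convex.

For a convex partition $R$ of the outer leaves, delete the embeddings of its blocks from $H(v,f)$. Let $R^*$ be the partition of the inner leaves into the components that remain. A convex partition $A$ fits $R$ exactly when $A\preceq R^*$. Define $A^*$ symmetrically. It follows that $R\preceq R^{**}$, that $R$ and $R^{**}$ fit the same partitions, and that $R^*\cup R^{**}$ is a maximal separation.

\begin{lemma}\label{lem:table}
Given a family $\cA$ of partial solutions at $(v,f)$, we can build in time $O^*(|\cA|+N)$ a table with the following property. Queried with a context $R$, it returns in polynomial time either nothing or a member of $\cA$ that fits $R$. If some $A\in\cA$ fits $R$ and $|A|+|R|\le\kappa+1$, it returns a member with at most $|A|$ blocks.
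\end{lemma}
\begin{proof}
List the maximal separations of $H(v,f)$ with at most $\kappa+1$ blocks, using the faster of Lemmas~\ref{lem:K} and~\ref{lem:ell}. Index the table by their outer parts. Each entry keeps the smallest partial solution offered to it. First offer each $A\in\cA$ to the entry $A^*$, if that entry exists. Then process the entries $R$ by increasing $|R|$. For every convex $R'$ obtained by merging two blocks of $R$, offer the content of the entry $R'^{**}$, if any, to $R$. Whatever is stored at $R$ fits $R$. A query $R$ is answered from the entry $R^{**}$.

Suppose that $A\in\cA$ fits a convex partition $R$ of the outer leaves, with $|A|+|R|\le\kappa+1$. The entry $R^{**}$ exists, since $|R^*|\le|A|$ and $|R^{**}|\le|R|$. We show by induction on $|R|$ that its content has at most $|A|$ blocks. We may assume $R=R^{**}$. If $R=A^*$, then $A$ was offered to it. Otherwise Observation~\ref{obs:merge} gives a merge $R'\preceq A^*$. Then $A$ fits $R'$, and the induction hypothesis applies to $R'$.
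\end{proof}

\subsection{Combining the children}

Let $v$ have children $v_1,v_2$, and colour $Y_{v_1},Y_{v_2},Z_v$ with $1,2,3$. A \emph{junction} $J$ is either empty or a cut of $T'$ at one edge or vertex, with distinct colours assigned to its markers. There are $O(n)$ junctions. The resulting coloured forest $H_J$ has parsimony score at most $p+3$.

For $i\in\{1,2\}$, if there is a marker of colour $i$, let $f_i$ be the edge of $T'$ leading from its neighbour towards the cut. We identify this marker with the inner marker of $H(v_i,f_i)$. If there is no such marker, let $f_i=\bot$.

Let $P$ be a maximal separation of $H_J$ with no singleton marker, and let $P_i$ be its part of colour $i$. Define a context $R_i$ at $(v_i,f_i)$ as follows: glue $P$, restrict to $Z_{v_i}$, and if $f_i\ne\bot$ add the outer marker to what remains of the glued block. Every marker of $P$ shares its block with a taxon. Hence deleting the embeddings of $R_i$ from $H(v_i,f_i)$ leaves the same forest as deleting the embeddings of $P\setminus P_i$ from $H_J$. By maximality of $P$,
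\begin{equation}\label{eq:dual}
R_i^*=P_i\qquad(i=1,2).
\end{equation}

\subparagraph{\textsc{Algorithm Sweep}.} Working upwards in $T$, compute a family $\cA(v,f)$ and its table for every vertex $v$ and anchor $f$. At a leaf there is at most one partial solution for each $f$, and we store it. At an internal vertex, do the following for every junction $J$ and every maximal separation $P$ of $H_J$ with at most $\kappa+2$ blocks and no singleton marker.
\begin{enumerate}
\item For $i=1,2$, query the table of $(v_i,f_i)$ with $R_i$. Continue only if both queries return answers $A_1,A_2$.
\item In $A_1\cup A_2$, merge the blocks that contain markers and delete the markers.
\item For every anchor $f$, add the result to $\cA(v,f)$ if it is a partial solution there. When $f\ne\bot$, first add the inner marker to the block formed in step 2; skip $f$ if there is no such block.
\end{enumerate}

\begin{lemma}\label{lem:sweep}
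Let $A$ be a partial solution and $R$ a context at $(v,f)$. If they fit and $|A|+\|R\|\le\kappa$, then some member of $\cA(v,f)$ fits $R$ and has at most $|A|$ blocks.
\end{lemma}
\begin{proof}
We use induction, the case of a leaf being clear. Glue $A\cup R$ to obtain a partition $G$ of $X$ with $|G|=|A|+\|R\|\le\kappa$.

\emph{Choosing the junction.} A block of $A$ with colours 1 and 2 passes through $v$ in $T$. By disjointness and (O1), $G$ therefore has at most one block $B$ that is not monochromatic. If there is none, take the empty junction. Otherwise let $B_i$ be the part of $B$ with colour $i$, and note that $B_3\ne\emptyset$ exactly when $f\ne\bot$.
\begin{itemize}
\item If $B_3=\emptyset$, then $B$ agrees, so an edge of $T'$ separates $B_1$ from $B_2$. Cut there.
\item If $B$ has colour 3 and exactly one other colour, cut at $f$.
\item If $B$ has all three colours, pick $z\in B_3$. By (O2), $T'$ has a vertex whose three branches contain $B_1$, $B_2$ and $z$. It lies on the tail side of $f$, so the third branch contains all of $B_3$. Cut at this vertex.
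\end{itemize}
Give each marker the colour of the part of $B$ on its side. Cutting $G$ yields a separation $P^0$ of $H_J$ with at most $\kappa+2$ blocks and no singleton marker. For $i=1,2$, its part $P^0_i$ is a partial solution at $(v_i,f_i)$. Indeed, the path required by (O1) lies in $T[B_1\cup B_2]$ or on the corresponding path for $A$, and (O2) holds for any $z\in B\setminus B_i$.

\emph{Choosing the separation.} Coarsen the parts of colours 1 and 2 as far as possible while keeping $P^0_3$ fixed. Then coarsen the part of colour 3 as far as possible. The result $P$ is a maximal separation, and the algorithm considers it. By \eqref{eq:dual}, $P_i^0$ fits $R_i$. Gluing $P_i^0\cup R_i$ gives a coarsening of $G$, so $|P_i^0|+\|R_i\|\le\kappa$. By induction, Lemma~\ref{lem:table} and \eqref{eq:dual}, the queries return $A_i\preceq P_i$ with $|A_i|\le|P_i^0|$.

\emph{Checking the result.} Now $A_1\cup A_2\cup P_3^0$ is a separation of $H_J$, and gluing it gives a convex partition $G'$ with $|G'|\le|G|$. Let $C_i$ be the set of taxa in the marker block of $A_i$, with $C_i=\emptyset$ if $f_i=\bot$. If $f\ne\bot$, the choice of junction puts $C_1\cup C_2$ on the tail side of $f$. So cutting $G'$ at $f$ gives $A'\cup R$, where $A'$ is the candidate formed in step 3. The same holds without a cut if $f=\bot$. Thus $A'$ fits $R$ and $|A'|\le|A|$.

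Disjointness in $T$ and (O1) for $A'$ follow from (O1) for $A_1,A_2$. It remains to show that $C_1\cup C_2$ agrees, together with one taxon $z\in B_3$ if $f\ne\bot$. A triple or quartet with at most one taxon outside some $C_i$ agrees because $A_i$ is a partial solution. An unrooted quartet with exactly two taxa in $C_i$ agrees because an edge separates these two from the others in both trees. This leaves rooted triples $\{a,b,z\}$ with $a\in C_1$ and $b\in C_2$. The shape of such a triple is fixed by the colours in $T$ and by the junction in $T'$. It is thus the same as for $a\in B_1$ and $b\in B_2$, where the triple agrees by (O2) for $A$.
\end{proof}

\begin{theorem}\label{thm:p}
The problems uMAF and rMAF can be solved in time $O^*(\varphi^{\min\{k,2p\}})$.
\end{theorem}
\begin{proof}
At the root, the partial solutions with anchor $\bot$ are exactly the agreement forests. Run \textsc{Sweep} for $\kappa=1,2,\dots$ until one with at most $\kappa$ blocks is stored. By Lemma~\ref{lem:sweep} with the empty context, this happens at $\kappa=k$. By Lemmas~\ref{lem:K}, \ref{lem:ell} and~\ref{lem:table}, each run takes time $O^*(N)$.
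\end{proof}

\section{Treewidth}\label{sec:w}

\textbf{High-level intuition.} A solution groups the vertices of a bag into subtrees of $T$ and subtrees of $T'$. Since the trees are fixed, this can happen in only $2^{O(w)}$ ways. The subtrees of $T$ are then matched with those of $T'$, in up to about $(w/2)!$ ways. We show that everything else about a partial solution can be described by $O(w)$ bits.

\smallskip
The edges of $D$ remember their tree and, in the rooted case, their direction. Call a graph with such edges \emph{valid} if every component with an edge consists of two subdivisions of one phylogenetic tree, identified at corresponding leaves. One subdivision must consist of $T$-edges and the other of $T'$-edges. Taking the used edges is a bijection from agreement forests to valid edge sets $U\subseteq E(D)$. Counting vertices minus edges in $T$, the size of the forest is
\begin{equation}\label{eq:cost}
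\sum_x\bigl(1-d_U(x)/2\bigr).
\end{equation}
Here $d_U(x)$ is the number of $T$-edges of $U$ at $x$, and $x$ ranges over the taxa and the other vertices with $d_U(x)>0$.

For $S\subseteq V(D)$, let $\partial S$ be the set of edges with exactly one end in $S$. The \emph{piece} of an edge set $U$ at $S$ consists of $S$ and the edges of $U$ incident to it. An edge of $\partial S$ ends at its midpoint, in a \emph{stub} that carries the name of the edge. All other names are forgotten, although we remember which vertices are taxa. The \emph{cost} of a piece is the part of \eqref{eq:cost} with $x\in S$. Pieces are joined along equally named stubs.

We shrink pieces by the following rules.
\begin{enumerate}
\item Delete a valid component without stubs, including an isolated vertex.
\item Suppress a vertex of degree 2 that is not a taxon. In the rooted case it must have indegree~1.
\item If two taxa have a common neighbour of degree 3 in each tree, delete one of them.
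\item If in each tree the neighbours of taxa $a,b,c$ are distinct, have degree 3 and form a path in this order, delete $b$.
\end{enumerate}
A \emph{form} of a piece is any result of applying these rules to exhaustion.

\begin{lemma}\label{lem:safe}
The rules do not change whether a piece at $S$, joined to a given piece at $V(D)\setminus S$, is valid.
\end{lemma}
\begin{proof}
This is clear for rules 1 and 2. For rules 3 and 4, deleting a taxon from two equal trees leaves equal trees. Conversely, reinserting it subdivides corresponding edges of two equal trees. These are the pendant edges of the remaining taxon in rule 3, and the edges between the neighbours of $a$ and $c$ in rule 4.
\end{proof}

The \emph{pattern} of an agreement forest on a set of edges says which of them are used, and which are used by the same block.

\begin{lemma}\label{lem:forms}
Given $S$ and a pattern on $\partial S$, we can list $2^{O(|\partial S|)}$ graphs of size $O(|\partial S|)$, in time $O^*(2^{O(|\partial S|)})$, that include every form at $S$ of every agreement forest with this pattern.
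\end{lemma}
\begin{proof}
Blocks that use no edge of $\partial S$ contribute nothing to the form. It suffices to list $2^{O(m)}$ candidates for the contribution of a block that uses $m\ge1$ given edges of $\partial S$, and then take all combinations. By Lemma~\ref{lem:safe}, this contribution and the part of the block outside $S$ make up two subdivided copies of one tree $\Gamma$.

We first bound the size. Mark each edge of $\Gamma$ whose path in either copy contains an edge of $\partial S$. In the rooted case also mark the two edges at the root. At most $m+2$ edges are marked. Delete them, and consider a remaining component that contains a taxon of $S$. Both copies of this component lie in $S$. Put back its $j\ge1$ incident marked edges as pendant edges with extra leaves. In the resulting binary tree every cherry contains an extra leaf, by rule 3, and no three taxa hang consecutively from a path, by rule 4. So this tree has $O(j)$ leaves, and the contribution has $O(m)$ taxa in total. Its $T$-part and its $T'$-part are therefore forests with $O(m)$ leaves and at most one vertex of degree 2 each. They have $O(m)$ vertices.

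Now perform a depth-first traversal of $\Gamma$ from a leaf, and follow it in both copies. Number the vertices of each part, including stubs, in order of first visit. No two edges of a part cross in this order. A non-crossing graph is determined by the numbers of edges going left and right at each vertex. Hence each numbered part has $2^{O(m)}$ possibilities, including vertex types and edge directions. The taxa occur in the same order in both parts, so their identification is forced.

Finally we name the stubs. Their order in the $T$-part is an order in which a depth-first traversal meets at most $m$ known edges of $T$. The subtree spanned by the midpoints of these edges consists of $O(m)$ paths between midpoints and branch vertices. The order is fixed by where the traversal enters this subtree and by one binary choice there and at each branch vertex. This gives $2^{O(m)}$ orders, which we can list. The same holds for $T'$.
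\end{proof}

\begin{lemma}\label{lem:patterns}
Let $V_0$ be a set of at most $w+1$ vertices of $D$. In time $O^*(w^{w/2}2^{O(w)})$ we can produce a list that contains the pattern of every agreement forest on the edges incident to $V_0$.
\end{lemma}
\begin{proof}
Guess which of these at most $3(w+1)$ edges are used. The subtree of $T$ spanned by $V_0\cap V(T)$ consists of $O(w)$ paths between vertices of $V_0$ and branch vertices. Guess which of these paths are used entirely. This groups the used vertices of $V_0\cap V(T)$ by block. Do the same in $T'$.

It remains to decide which groups in $T$ and in $T'$ belong to the same block. For groups containing a taxon this is forced. Suppose $a$ groups remain in $T$ and $b$ in $T'$. Then $a+b\le w+1$, so they have at most $2^{a+b}\min\{a,b\}!\le2^{w+1}\lceil w/2\rceil!$ partial matchings.
\end{proof}

\begin{theorem}\label{thm:w}
Given a tree decomposition of $D$ of width $w$, the problems uMAF and rMAF can be solved, and the agreement forests of each size counted, in time $O^*(w^{w/2}2^{O(w)})$.
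\end{theorem}
\begin{proof}
Make the decomposition nice, with an empty root bag, and consider the set of vertices forgotten at or below each node. This builds $V(D)$ from single vertices by disjoint unions $S=S_1\cup S_2$. For each union, some bag $V_0$ meets every edge of $\partial S_1\cup\partial S_2$.

For each set $S$ we keep a table of forms. For each form and cost it holds a number of pieces, and one such piece as a witness. A single vertex has $O(1)$ pieces, and we enter them all. At a union, go through the patterns of Lemma~\ref{lem:patterns}. For each one, take all pairs from the lists of Lemma~\ref{lem:forms} for $S_1$ and $S_2$ that occur in the two tables. For every distinct pair obtained, join the two forms and reduce the result deterministically. Costs add and numbers multiply.

There are $w^{w/2}2^{O(w)}$ pairs. Forms with a component without stubs can be discarded, since that component is invalid. The others have $O(w)$ vertices of degree at most 3. They can be stored up to isomorphism by taking the least code over all $2^{O(w)}$ depth-first traversals from the stubs.

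By induction, the piece of every agreement forest is counted exactly once at each $S$. By Lemma~\ref{lem:safe}, an edge set counted at $S=V(D)$ has the empty form exactly when it is valid. The entry of the empty form thus gives the counts and a MAF.
\end{proof}

If no decomposition is supplied and $D$ has treewidth $w$, then one of width at most $2w+1$ can be found in time $2^{O(w)}n$ \cite{Korhonen}. The total time is then $O^*(w^w2^{O(w)})$. The bound of Theorem~\ref{thm:w} improves further when $k$ is well below $w^2$.

\begin{corollary}
Given a tree decomposition of $D$ of width $w$, the TBR and rSPR distances can be computed in time $O^*(\min\{w,1+k/w\}^{w/2}\,2^{O(w)})$.
\end{corollary}
\begin{proof}
The subtree and chain reductions preserve these distances and leave $n=O(k)$ taxa \cite{AS,BS}. They only delete taxa, so they replace $D$ by a minor, which inherits a decomposition of width at most $w$. In Lemma~\ref{lem:patterns}, instead of guessing the matching, we may guess one taxon from each of the at most $\lceil w/2\rceil$ matched blocks and add these taxa to $V_0$. The matching is then forced. There are $O^*((1+n/w)^{w/2}2^{O(w)})$ choices for this set of taxa.
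\end{proof}

\section{Lower bounds}\label{sec:lower}

Consider 3-SAT for a formula $\psi$ given with a path decomposition of width $t$ of its primal graph. The \emph{primal pathwidth SETH} \cite{Lampis} says that this cannot be solved in time $O^*((2-\varepsilon)^t)$ for any $\varepsilon>0$. The \emph{pathwidth ETH} \cite{pwETH} says that it cannot be solved in time $O^*(2^{o(t)})$.

\subparagraph{High-level intuition.} We check $\psi$ along its decomposition, which requires about $t$ bits of memory. The memory is held in gadgets called channels. Our first channel stores a convex partition, as in Lemma~\ref{lem:ell}. Our second stores a matching, as in Lemma~\ref{lem:patterns}.

\subsection{From forests to trees}

Let $\cF,\cF'$ be forests of rooted binary trees on the same taxa $X_0$. A \emph{cell} is a nonempty intersection of the leaf sets of a tree of $\cF$ and a tree of $\cF'$. The pair is \emph{aligned} if every cell has the same rooted restriction in both forests. A \emph{packing} is a partition $P$ of $X_0$ that is convex in both forests, and its \emph{gain} is $|X_0|-|P|$. Every block of a packing lies in a cell.

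The \emph{caterpillar on} a sequence of taxa is the rooted tree whose non-singleton clades are the suffixes of length at least two. List the trees of both forests in any order $K_1,\dots,K_m$. The \emph{frame} is the caterpillar on $3(m+1)$ new taxa, divided into consecutive triples $C_0,\dots,C_m$. Build $T$ from the frame by hanging each $K_i\in\cF$ by its root from a new vertex on the edge between $C_{i-1}$ and $C_i$. Build $T'$ in the same way from $\cF'$.

\begin{lemma}\label{lem:frame}
If an aligned pair has maximum gain $h$, then a MAF of $T,T'$ has $|X_0|-h+1$ blocks, whether the trees are regarded as rooted or as unrooted.
\end{lemma}
\begin{proof}
A packing together with the frame as one block is a rooted agreement forest, and hence also an unrooted one. It remains to prove the lower bound for unrooted trees. We use the chain preservation theorem \cite{KL}: given disjoint common chains of at least three taxa each, some unrooted MAF has each chain inside a block. We apply it to the triples $C_i$.

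Suppose a block $B$ of this MAF contains some $x\in X_0$ and is not contained in a cell. Then one of its embeddings reaches the spine of the frame and meets the embedding of some $C_i$, so $C_i\subseteq B$. The two trees containing $x$ hang at different positions, so some triple $C_j$ lies between them. One of the two paths from $x$ to $C_i$ meets the embedding of $C_j$, so $C_j\subseteq B$. But $x$ attaches at opposite ends of $C_j$ in $T$ and $T'$, so $C_j\cup\{x\}$ does not agree, a contradiction. Hence the blocks meeting $X_0$ form a packing, and there is at least one other block.
\end{proof}

\subsection{From formulas to forests}

An \emph{$r$-bit channel} is an aligned pair with a number $\gamma$ and edge sets $W_\alpha,W'_\alpha$ in its second forest, for $\alpha\in\{0,1\}^r$. We require that the maximum gain of a packing using no edge of $W_\alpha\cup W'_\beta$ is $\gamma$ if $\alpha=\beta$, and is less than $\gamma$ otherwise. Let $\gamma+\Delta$ be the maximum gain without restrictions. Given a channel and $\psi$, we build an aligned pair as follows.

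\subparagraph{Steps and links.} Read the path decomposition as a sequence of \emph{steps} on $t+1$ one-bit registers. When a variable is introduced, a step gives a free register an arbitrary value. Each clause is tested by a step at a bag containing its variables. Group the registers into $g=\lceil(t+1)/r\rceil$ words of $r$ bits, padding the last word. A step touches at most three words.

Give each step a CNF formula with at most $6r$ fresh variables, for the old and new contents of these words. It says that all bits other than a newly assigned one are unchanged, and that the tested clause holds. A \emph{link} joins two steps that touch a word consecutively. Then $\psi$ is satisfiable exactly when the step formulas have satisfying assignments that agree along every link. At most $g$ links pass over any gap between steps.

Take one copy of the channel for each link. For every $\alpha$ and every $e\in W_\alpha$, add to the earlier step the clause
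\[ (\text{the new content of the word is not }\alpha)\ \vee\ (e\text{ is unused}). \]
It has $r$ ordinary literals and one \emph{edge literal}. Add such clauses to the later step as well, using the old content and $W'_\alpha$. Finally, take $6\Delta+1$ copies of each step formula, with fresh variables but the same edges. We assume that no clause repeats a literal.

\subparagraph{Items.} An \emph{item} is an ordered pair of new taxa. Create one for each truth value of each variable, and one for each occurrence of a literal. We add them to the channels as follows.
\begin{itemize}
\item In $\cF$, each variable and each clause gets a caterpillar on the first taxa of its items followed by their second taxa.
\item In $\cF'$, each truth value gets a caterpillar that starts and ends with the two taxa of its item. Between them come, one after another, the items of the literal occurrences that it falsifies.
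\item The item of an edge literal is placed on its edge $e$ of $\cF'$, by subdividing $e$ twice and attaching its taxa. Items on the same edge come one after another.
\end{itemize}
Each item is a cell and the cells of the channels are unchanged, so the pair is aligned.

\begin{lemma}\label{lem:reduction}
Let $L$ be the total number of variables and clauses, and let $\lambda$ be the number of links. A packing of gain at least $L+\gamma\lambda$ exists if and only if $\psi$ is satisfiable.
\end{lemma}
\begin{proof}
Suppose $\psi$ is satisfiable, and take consistent assignments for all steps. In a channel whose word has content $\alpha$, choose a packing of gain $\gamma$ avoiding $W_\alpha\cup W'_\alpha$. Choose as blocks the item of each variable's value and the item of one true literal in each clause. Leave the other new taxa as singletons. This is a packing of gain $L+\gamma\lambda$.

Conversely, take a packing with at least this gain. The items of a variable or clause overlap in $\cF$, so at most one of them is a block. Call a copy of a step formula \emph{perfect} if each of its variables and clauses has such a block. By disjointness in $\cF'$, a perfect copy defines an assignment under which every chosen literal is true. In particular, the edges of its chosen edge literals are unused by the channel.

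A step with no perfect copy loses at least $6\Delta+1$ against the target, while its at most six channels gain at most $6\Delta$ extra. A channel between two steps with perfect copies avoids some $W_\alpha\cup W'_\beta$, and so gains at most $\gamma$. Hence every step has a perfect copy and every channel gains exactly $\gamma$. Fix one perfect copy for each step. By the channel property, their assignments agree along every link.
\end{proof}

\subsection{Two channels}

\begin{lemma}\label{lem:ch1}
For every sufficiently large constant $d$ there is a channel with $r=2d\log\varphi-O(\log d)$ for which the construction takes polynomial time and gives trees with $p\le dg+O_d(1)$.
\end{lemma}
\begin{proof}
Let $\Theta$ be a rooted binary tree with leaves $1,\dots,d$, and put $r=\lfloor\log(\varphi^{2d-3}/d)\rfloor$. By \eqref{eq:fib}, its leaves have $2^r$ distinct convex partitions $Q_\alpha$ with a common number $b$ of blocks.

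The channel has taxa $y_{\alpha,i}$. Its first forest has, for each $\alpha$ and each $C\in Q_\alpha$, a copy of $\Theta|C$ on the taxa $y_{\alpha,i}$ with $i\in C$. Its second forest is $\Theta$ with each leaf $i$ replaced by a binary tree $\Theta_i$ on all the taxa $y_{\alpha,i}$. This pair is aligned. Let $W_\alpha$ consist of the pendant edges of the taxa $y_{\alpha',i}$ with $\alpha'\ne\alpha$. Let $W'_\beta$ consist of the edges of $\Theta$ not used by $Q_\beta$. A packing avoiding both sets corresponds to a convex common refinement of $Q_\alpha$ and $Q_\beta$. Its gain is at most $\gamma=d-b$, and equality is attainable exactly when $\alpha=\beta$.

Assign every vertex of $T$ and $T'$ to a step. Items and their caterpillars belong to their own step. In a channel, the first forest and the subdivided trees $\Theta_i$ belong to the earlier step, and the rest of the subdivided tree $\Theta$ belongs to the later step. Hang all trees on the frame in the order of the steps of their roots, and divide the frame accordingly. Each step has $O_d(1)$ taxa, and each tree of $\cF$ lies in one step.

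For an internal vertex $v$ of $T$, there is therefore a step $j$ such that all taxa of earlier steps have one colour and all taxa of later steps have one colour. Give the first colour to the internal vertices of $T'$ in steps up to $j$, and the second colour to the others. Apart from pendant edges in step $j$, the bichromatic edges are at most one edge of the frame and at most $d$ edges in each of at most $g$ channels.
\end{proof}

\begin{lemma}\label{lem:ch2}
For every $s\ge2$ there is a channel with $r=\lfloor\log s!\rfloor$ for which the construction takes time $O^*(2^{O(r)})$ and gives a display graph with a path decomposition of width $2sg+O(r+s)$.
\end{lemma}
\begin{proof}
The channel has taxa $a_{ij},b_{ij}$ for $1\le i,j\le s$. Its second forest has for each $i$ a \emph{row}, the caterpillar on $a_{i1},\dots,a_{is},b_{i1},\dots,b_{is}$. Its first forest has for each $j$ a \emph{column}, the caterpillar on $a_{1j},\dots,a_{sj},b_{1j},\dots,b_{sj}$. The cells are the pairs $\{a_{ij},b_{ij}\}$, and two cells overlap exactly when they share a row or a column. Packings are thus matchings between rows and columns.

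Choose $2^r$ distinct permutations $\pi_\alpha$. Let $W_\alpha$ consist of the pendant row edges of the taxa $a_{ij}$ with $j\ne\pi_\alpha(i)$. Define $W'_\alpha$ in the same way for the taxa $b_{ij}$. This is a channel with $\gamma=s$ and $\Delta=0$, so there is one copy of each step formula.

Order the taxa step by step. The taxa $a_{ij}$ of a channel go into its earlier step and the taxa $b_{ij}$ into its later step, each in lexicographic order. A step begins with the first taxa of its truth value items and ends with their second taxa. In between, its clauses come one at a time. The clauses that mention the pendant edge of a channel taxon come immediately before that taxon. Choose the caterpillars, and the order of items down each edge, to follow this order. Hang the trees on the frame in the order of their first taxa. Place each $C_{i-1}$ just before the first taxon of $K_i$, and place $C_m$ last.

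Put every internal vertex just before the first taxon below it. Only $O(1)$ vertices are put before any one taxon. The edges passing over the gap just after a taxon correspond to the maximal clades of $T$ and $T'$ that lie entirely to its right. We count these clades.
\begin{itemize}
\item The frame and the trees not yet started contribute $O(1)$.
\item Each of the at most $g$ channels passing over the current step contributes $2s$, one for each row and column.
\item The at most six channels of the current step contribute $O(s)$.
\item The variables of the current step and its current clause contribute $O(r)$.
\end{itemize}
So the layout has cutwidth $2sg+O(r+s)$, and it yields a path decomposition of at most that width.
\end{proof}

\begin{theorem}\label{thm:lower}
The following hold for both uMAF and rMAF and every sufficiently small $\varepsilon>0$. The statements about $w$ hold even if a path decomposition of $D$ of width $w$ is given.
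\begin{enumerate}
\item Under the primal pathwidth SETH, there is no $O^*((\varphi^2-\varepsilon)^p)$ algorithm and no $O^*(w^{(1/2-\varepsilon)w})$ algorithm.
\item Under the pathwidth ETH, there is no $O^*(w^{o(w)})$ algorithm.
\item Unless $\mathrm{FPT}=\mathrm{W}[1]$, there is no $O^*(2^{O(w)})$ algorithm.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:frame} and~\ref{lem:reduction}, a MAF of the constructed trees decides $\psi$. With the channel of Lemma~\ref{lem:ch1}, an $O^*((\varphi^2-\varepsilon)^p)$ algorithm takes time $O^*(2^{ct})$, where $c=d\log(\varphi^2-\varepsilon)/r$. For large $d$ we have $c<1$.

Now use Lemma~\ref{lem:ch2} with $s=\lceil t/\log^3t\rceil$, assuming that $t$ is large. Then $r=(1-o(1))s\log t=O(t/\log^2t)$. The instance has size $2^{O(t/\log^2t)}|\psi|^{O(1)}$ and width
\[ w\le(2+o(1))\,t/\log t . \]
Hence $w\log w\le(2+o(1))t$. Running times $O^*(w^{(1/2-\varepsilon)w})$, $O^*(w^{o(w)})$ and $O^*(2^{O(w)})$ would therefore decide $\psi$ in time $O^*(2^{(1-2\varepsilon+o(1))t})$, $O^*(2^{o(t)})$ and $O^*(2^{O(t/\log t)})$ respectively. This proves the first two statements.

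The third follows by a known type of argument (compare \cite{Molter}). To find a clique of size $q$ in a graph with $M$ vertices, use $q\lceil\log M\rceil$ variables to name its vertices. For each two positions, add one clause for each pair of names that is not an edge. Splitting long clauses gives a 3-CNF formula of polynomial size with $t=O(q\log M)$. The resulting time $2^{O(q\log M/\log\log M)}M^{O(1)}$ is polynomial if $\log\log M\ge q$, and is bounded by a function of $q$ otherwise. So \textsc{Clique} would be fixed parameter tractable.
\end{proof}

\section{Future work}\label{sec:future}

Since $p$ can be computed in advance, with either tree in the role of $T$, it would be useful to measure it on biological data and to compare \textsc{Sweep} with existing solvers. Both of our algorithms use exponential space, and we do not know how much of their speed can be kept in polynomial space. Our lower bounds need instances in which $k$ is much larger than the width, so they leave the best joint dependence on $k$ and $w$ undetermined. It is also open how the constants $\varphi^2$ and $1/2$ change for nonbinary trees or for more than two trees.

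\begin{thebibliography}{99}\small
\bibitem{AS} B.~L. Allen and M.~Steel. Subtree transfer operations and their induced metrics on evolutionary trees. \emph{Ann. Comb.} 5, 2001.
\bibitem{Ant} Anthropic. A $2^{o(n)}$ time algorithm for 3-SAT. Preprint, Hexagon:2610.00577, 2026.
\bibitem{BPSS} J.~Baste, C.~Paul, I.~Sau and C.~Scornavacca. Efficient FPT algorithms for (strict) compatibility of unrooted phylogenetic trees. \emph{Bull. Math. Biol.} 79, 2017.
\bibitem{BS} M.~Bordewich and C.~Semple. On the computational complexity of the rooted subtree prune and regraft distance. \emph{Ann. Comb.} 8, 2004.
\bibitem{BTV} B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle. Boolean-width of graphs. \emph{Theoret. Comput. Sci.} 412, 2011.
\bibitem{CFS} J.~Chen, J.-H. Fan and S.-H. Sze. Parameterized and approximation algorithms for maximum agreement forest in multifurcating trees. \emph{Theoret. Comput. Sci.} 562, 2015.
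\bibitem{CFW} Z.-Z. Chen, Y.~Fan and L.~Wang. Faster exact computation of rSPR distance. \emph{J. Comb. Optim.} 29, 2015.
\bibitem{JJKSW} R.~Janssen, M.~Jones, S.~Kelk, G.~Stamoulis and T.~Wu. Treewidth of display graphs: bounds, brambles and applications. \emph{J. Graph Algorithms Appl.} 23, 2019.
\bibitem{KISW} S.~Kelk, L.~van Iersel, C.~Scornavacca and M.~Weller. Phylogenetic incongruence through the lens of monadic second order logic. \emph{J. Graph Algorithms Appl.} 20, 2016.
\bibitem{KL} S.~Kelk and S.~Linz. New reduction rules for the tree bisection and reconnection distance. \emph{Ann. Comb.} 24, 2020.
\bibitem{KS} S.~Kelk and G.~Stamoulis. A note on convex characters, Fibonacci numbers and exponential-time algorithms. \emph{Adv. Appl. Math.} 84, 2017.
\bibitem{KSW} S.~Kelk, G.~Stamoulis and T.~Wu. Treewidth distance on phylogenetic trees. \emph{Theoret. Comput. Sci.} 731, 2018.
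\bibitem{Korhonen} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. \emph{FOCS}, 2021.
\bibitem{Lampis} M.~Lampis. The primal pathwidth SETH. arXiv:2403.07239, 2024.
\bibitem{LMS1} D.~Lokshtanov, D.~Marx and S.~Saurabh. Known algorithms on graphs of bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{LMS2} D.~Lokshtanov, D.~Marx and S.~Saurabh. Slightly superexponential parameterized problems. \emph{SIAM J. Comput.} 47, 2018.
\bibitem{MCKM} D.~Mestel, S.~Chaplick, S.~Kelk and R.~Meuwese. Split-or-decompose: Improved FPT branching algorithms for maximum agreement forests. arXiv:2409.18634, 2024.
\bibitem{Molter} H.~Molter. Running-time lower bounds under FPT $\ne$ W[1]. arXiv:2611.26080, 2026.
\bibitem{OAI} OpenAI. The exponential time hypothesis is false. Preprint, 2026.
\bibitem{pwETH} \emph{The primal pathwidth ETH}. arXiv:2612.30809, 2026.
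\bibitem{Shi} F.~Shi, Y.~Peng, X.~Zeng, J.~Liu, Q.~Feng and J.~Wang. Balanced divide and conquer for rooted maximum agreement forests. arXiv:2611.27160, 2026.
\bibitem{Steel} M.~Steel. The complexity of reconstructing trees from qualitative characters and subtrees. \emph{J. Classification} 9, 1992.
\bibitem{WBZ} C.~Whidden, R.~G. Beiko and N.~Zeh. Fixed-parameter algorithms for maximum agreement forests. \emph{SIAM J. Comput.} 42, 2013.
\end{thebibliography}

\end{document}
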